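# Drawing a Planar Graph in a Simple Polygon Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is ∃ℝ-complete to decide whether a plane graph has a crossing-free straight-line drawing whose outer cycle is a given simple polygon. This holds even for triangulated discs and for polygons with no three collinear vertices. The problem was not previously known to be NP-hard. It follows that extending a partial planar straight-line drawing is ∃ℝ-complete, with fixed or variable embedding.

## 1. Introduction

A *triangulated disc* is a simplicial complex homeomorphic to a closed disc. We study the following problem.

> **Polygon Extension.** Given a triangulated disc $T$ and a drawing of its boundary cycle as a simple polygon $P$ with rational vertices, does $T$ have a crossing-free straight-line drawing inside $P$ with this boundary?

The class ∃ℝ consists of the problems that reduce in polynomial time to the solvability of real polynomial equations and inequalities. It contains NP.

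**Previous results.** For strictly convex $P$ a drawing always exists, by Tutte's theorem [18]. Hong and Nagamochi [8] gave an analogue for star-shaped polygons. Ophelders, Rutter, Speckmann and Verbeek [15] characterized the graphs that can be drawn in *every* simple polygon and showed that they can be recognized in polynomial time. They note that the complexity for *one given* simple polygon is open.

The known hardness results concern more general problems.

- *Partial Drawing Extensibility* (PDE) asks whether a planar straight-line drawing of a subgraph $H\subseteq G$ extends to one of $G$. Patrignani [16] proved it NP-hard and left membership in NP open. Its exact complexity is problem CG-Open7 in the ∃ℝ compendium [17].
- Lubiw, Miltzow and Mondal [12] proved ∃ℝ-completeness of *Graph in Polygon*, where a graph with some fixed vertices must be drawn in a closed polygonal region. Their proof needs holes, and edges that touch the boundary, so it covers neither simple polygons nor PDE. They asked whether the problem is polynomial-time solvable for a simple polygon in general position.
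- In July 2026, Andreola et al. [3] proved PDE NP-hard for biconnected $H$, using the freedom to choose the embedding. For a fixed embedding and connected $H$, they describe both a polynomial algorithm and an NP-hardness proof as elusive.

**New results.**

**Theorem 1.** *Polygon Extension is ∃ℝ-complete, even if no three vertices of $P$ are collinear.*

**Corollary 2.**

1. *PDE is ∃ℝ-complete, with fixed or variable embedding, even if $G$ is maximal planar and $H$ is biconnected.*
2. *Graph in Polygon is ∃ℝ-complete for simple polygons in general position.*
3. *There are drawable instances of Polygon Extension of size $N^{O(1)}$ for which every rational drawing needs $2^{\Omega(N)}$ bits.*

**Outline.** In a polygon with holes, each gadget can be held in place by nearby obstacles. In a simple polygon all fixed points lie on one boundary curve, and edges cannot cross to reach them. The main difficulty is to move many real numbers past one another far from any fixed point.

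We do this with a triangular grid wound into a spiral (Section 3). Its orientation constraints combine, to second order, into a single quadratic inequality in the displacements of its boundary vertices. Using lattice reduction, we turn that inequality into $\sum\gamma\,(X-X')^2\le0$, which equates many pairs of distant variables at once (Section 4). The remaining arithmetic fits in a thin band along the boundary (Section 5). Finally we remove all degeneracies (Section 6).

**Borrowed ideas.** Representing variables by points on segments and copying them around pivots follows [1, 12]. Crossing wires by addition follows [6, 12]. Computing at a doubly exponentially small scale follows [2, 14]. The spiral is a T-graph in the sense of [9], and its analysis is modelled on prestress stability [5]. Lemma 13 is a Tutte-type argument, as used for contact systems in [7]. Nonlinear triangle gadgets in simple polygons appear in work of Bing and Starbird and of Luo; see [13].

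## 2. Preliminaries

We use three standard facts.

**Fact A** [1]. The problem ETR-INV is ∃ℝ-complete. It asks whether equations of the forms $X=1$, $X+Y=Z$ and $XY=1$ have a common solution with all variables in $[1/2,2]$.

**Fact B.** Let $S\subseteq\mathbb R$ be defined by an existential formula with $k\geq1$ quantified variables, bounded degrees, and integer coefficients of at most $\tau$ bits. Then $(0,2^{-\tau2^{ck}}]$ is contained in $S$ or disjoint from $S$, where $c$ depends only on the degree bound.

This follows from quantifier elimination [4, Theorem 14.16] and Cauchy's root bound.

**Fact C.** A placement of the vertices of $T$ with boundary $P$ is a crossing-free drawing inside $P$ if and only if every triangle is nondegenerate and oriented consistently with $P$.

For "if", the induced piecewise linear map has degree one inside $P$ and degree zero outside, and all triangles count positively. For "only if", coning off the boundary gives a maximal planar graph, whose embedding is unique. Fact C puts Polygon Extension in ∃ℝ.

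### Frames

A *frame* is a drawing in which vertices may touch edges. It consists of the following data.

- *Vertices* $v$, with distinct rational *homes* $v^\circ$.
- *Bars*, which are segments joining two homes. Their relative interiors are pairwise disjoint. Their union is connected and contains every home.
- If $m^\circ$ lies in the interior of a bar $ab$, we call $m$ a *fulcrum* and $(a,m,b)$ a *lever*. The fulcrum is *assigned* one side of the bar. Every bar ending at $m$ leaves strictly into that side. A bar has at most one fulcrum on each side.

The *faces* are the components of the complement of the bars. The *corners* of $v$ are the sectors into which the bars divide a small disc about $v^\circ$. At a fulcrum, only sectors on the assigned side count as corners.

Some triangular faces with exactly three corners may be *marked*. A vertex may also have a *support*, which is attached to one of its corners and is said to lie in the face of that corner. A support is a *pin* or a *rail*. A rail is a segment with $v^\circ$ in its interior, one of whose directions points strictly into the corner. Rails are not bars. A vertex with a rail is a *slider*.

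A *solution* is a placement of the vertices in a fixed square $\mathcal B$ such that:

- each fulcrum is weakly on its assigned side, as measured by the determinant of its lever;
- each marked face weakly keeps its orientation;
- pinned vertices are at home, and sliders are on their rails.

A solution need not be crossing-free. The set of solutions is compact. We take $\mathcal B$ to contain the spiral of Section 3 with margin 2. Everything else is built within distance 1 of the spiral.

**Lemma 3.** *A rail, after shortening, can be replaced by $O(1)$ bars, marked faces and pins, with the pins lying in the face of the rail.*

*Proof.* Choose affine coordinates with $v^\circ=0$, the rail on the $x$-axis, and $\{|y|\le2x,\ 0<x\le4\}$ a small empty part of the corner. Add a bar from $v$ to $(3,0)$, with fulcrums $(1,0)$ and $(2,0)$ on opposite sides. For small $\lambda>0$, add the marked triangles $v,(1+\lambda,1),(2+\lambda,2)$ and $v,(1-\lambda,-1),(2-\lambda,-2)$. Pin all new vertices. The constraints say exactly that $v\in[-\lambda,\lambda]\times\{0\}$. ∎

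**Bit sizes.** In Sections 5 and 6, gadgets are inserted in small neighbourhoods and polygonal routes are drawn along face boundaries. A rational figure of polynomial bit size has all nonzero distances and angles at least $2^{-\mathrm{poly}}$. Hence one round of simultaneous insertions takes polynomial time. We use $O(1)$ rounds.

## 3. The spiral

Fix integers $W,J\ge3$. For $\delta>0$ put
$$\nu=\delta^{2W},\qquad \mu=\frac{\delta}{1+\delta+\nu}.$$
"Small $\delta$" means $\delta\le2^{-\mathrm{poly}(W,J)}$ for a suitable fixed polynomial.

### 3.1 Construction

The vertices are the pairs $(k,j)$ with $0\le k\le W$ and $0\le j\le J$. Those with $k\in\{0,W\}$ or $j\in\{0,J\}$ are *boundary* vertices. The home of $(k,j)$ is
$$(-1)^j x^\circ\,(1,\sigma^\circ),\qquad x^\circ=\mu^{-(k+j)}\nu^{-j},\qquad \sigma^\circ=k+j+\delta j .$$
For $1\le k\le W$ and $0\le j<J$ write
$$A=(k,j),\quad B=(k-1,j+1),\quad C=(k-1,j),\quad D=(k,j+1).$$
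The lever $L(k,j)$ has bar $AB$ and fulcrum $C$, which is assigned the side containing the origin. The triangle $\Delta(k,j)=ABD$ is marked. We also add the bars from $(W,j)$ to $(W,j+1)$ and from $(k-1,J)$ to $(k,J)$.

A *row* consists of the vertices with a given $k+j$, ordered by $j$. A *column* consists of those with a given $j$, ordered by $k$. Each has at most $W$ steps, and its ends are boundary vertices.

Suppose each vertex is placed at $(-1)^jx(1,\sigma)$ with $x>0$. Dividing the lever determinant by $x_Ax_Bx_C$ turns the lever constraint into
$$\frac{\sigma_B-\sigma_A}{x_C}\ \ge\ \frac{\sigma_B-\sigma_C}{x_A}+\frac{\sigma_A-\sigma_C}{x_B}.\tag{1}$$
At home this is the equality $\delta/\mu=1+\delta+\nu$. Since $x_A^\circ>x_C^\circ>0$, the home of $C$ does lie inside the bar $AB$.

**Lemma 4.** *For small $\delta$ this is a frame. Its bounded faces are the triangles $\Delta(k,j)$, their closures avoid the origin, and every boundary vertex has a corner in the outer face.*

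*Proof.* Extend the construction to all $(k,j)\in\mathbb Z^2$. Lift it to the universal cover of the punctured plane by giving $(k,j)$ the angle $\theta=\arctan\sigma^\circ-j\pi$. Along each bar $AB$ the angle decreases by less than $\pi$. So each row is the graph of a radius function of $\theta$.

The bar $AB$ joins interior points of the two bars of the next row that meet at $D$. Let $a,b,d$ be the vectors $x^\circ(1,\sigma^\circ)$ of $A,B,D$. The determinant of $A,B,0$ is $-a\times b<0$. That of $A,B,D$ is $a\times d-a\times b+b\times d>0$. Thus $D$ lies beyond the line $AB$, as seen from the origin. The rows are therefore nested. Consecutive rows touch only at fulcrums, and the regions between them are the triangles $\Delta$.

We now show that the finite part projects injectively to the plane. Let $Z_j$ be the union of the closed triangles $\Delta(k,j)$ for $1\le k\le W$. Let $m_j$ and $M_j$ be the least and greatest $x^\circ$ in column $j$, and put $S=W+2J$. Then:

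- On $Z_j$ we have $-(j+1)\pi\le\theta<-j\pi+\pi/2$.
- Points of $Z_j$ have norm at least $\delta m_j/(4S)$, because the line $AB$ has distance $(a\times b)/|a+b|$ from the origin.
- Points of $Z_j$ have norm at most $2SM_{j+1}$.
- Points of $Z_j$ with $\theta\ge-j\pi$ have norm at most $2SM_j$. Indeed, in such a convex combination of $A,B,D$, the contribution of $A$ to the abscissa outweighs that of $B$ and $D$.

Moreover $m_{j+1}/M_j=\mu^{W-1}/\nu\ge\delta^{-2}$, so $\delta m_{j+1}/(4S)>2SM_j$.

Two distinct points with the same projection have angles differing by at least $2\pi$. They lie in $Z_j$ and $Z_{j'}$, where either $j'\ge j+2$, or $j'=j+1$ and the first point has $\theta\ge-j\pi$. In both cases their norms differ, a contradiction.

Euler's formula gives exactly $WJ$ bounded faces, so these are the triangles. Each boundary vertex has one more corner than it has incident triangles. ∎

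### 3.2 Rigidity

Use coordinates $(s,t)$ at each vertex, defined by $\sigma=\sigma^\circ+\delta s$ and $x=x^\circ e^{-t}$. For a lever $L$ put $d_L=s_B-s_A$. When both sides of (1) are positive, (1) is equivalent to
$$g_L:=t_C-t_A+\log(1+d_L)-E_L\ \ge\ 0,\tag{2}$$
where
$$E_L=\log\frac{1+\delta(1+s_B-s_C)+\nu e^{t_B-t_A}\bigl(1+\delta(s_A-s_C)\bigr)}{1+\delta+\nu}.$$

The function $g_L$ is the same for all levers. It is unchanged when a constant is added to all $s$, or to all $t$. Each interior vertex plays each of the roles $A,B,C$ exactly once. Consequently:

> **(S)** The linear parts of $\sum_Lg_L$ and $\sum_L E_L$ at home involve no interior vertex.

**Lemma 5.** *For small $\delta$, a solution with all boundary vertices at home has all vertices at home.*

*Proof.* **Step 1: the coordinates are defined.** The triangles $ABC$ and $ABD$ triangulate the rectangle $[0,W]\times[0,J]$. A solution gives a piecewise linear map of this rectangle in which all triangles have weakly the same orientation.

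By Lemma 4, the boundary curve has winding number zero about every point of a small disc $U$ around the origin. If $o\in U$ lies on the image of no edge, it therefore has no preimage. So the angle seen from $o$ has a continuous lift $\theta_o$ on the rectangle. On the boundary we may take it equal to the corresponding lift for the home map.

Put $\varphi_o(k,j)=\theta_o(k,j)+j\pi$. If $U$ is small enough, then $\varphi_o\in(-\pi/2,\pi/2)$ at boundary vertices. A segment subtends an angle less than $\pi$, so $\varphi_o$ increases along rows. Hence $\varphi_o\in(-\pi/2,\pi/2)$ at all vertices.

This holds for a dense set of $o\in U$. So every vertex has the form $(-1)^jx(1,\sigma)$ with $x>0$. Letting $o\to0$ shows that $\sigma$ is nondecreasing along rows, that is, $d_L\ge-1$.

**Step 2: coarse bounds.** The $d_L$ sum to zero along each row. Thus $1+d_L\le W$ and $|s|\le W$. Inequality (1) now gives
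$$0<e^{t_A-t_C}\le2(1+d_L)\le2W.$$
Since $t$ vanishes at both ends of each column, $|t|\le W\log(2W)$.

On the box given by these bounds on $|s|$ and $|t|$, we have $\nu e^{t_B-t_A}\le(2W\delta)^{2W}\le\delta$. The first and second derivatives of $E_L$ there are $O(\delta)$, with absolute constants.

**Step 3: concavity.** Let $d_*=\max|d_L|$, and let $r$ be the maximum of all $|s|$ and $|t|$. By (2), $t_A-t_C\le d_*+O(\delta r)$. Summing along columns and rows gives $r\le Wd_*+O(W\delta r)$, so $r\le2Wd_*$.

For $-1<d\le W-1$ we have $\log(1+d)\le d-d^2/(2W^2)$. Sum (2) over all levers. The linear terms cancel by (S), leaving
$$0\le-\frac{d_*^2}{2W^2}+O(\delta WJr^2)\le d_*^2\Bigl(-\frac1{2W^2}+O(\delta W^3J)\Bigr).$$
Thus $d_*=0$ and $r=0$. ∎

### 3.3 Ports

Fix integers $n,b\ge2$, and take $W=2nb$ and $J=2+2n^2b$. Call $k=0$ the *inner wall* and $k=W$ the *outer wall*. On each wall, split the vertices with $2\le j<J$ into consecutive *blocks* of size $b$, numbered $0,\dots,2n^2-1$. Form the following pairs of blocks.

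- **Column pairs:** outer block $2c+1$ with inner block $2c+1$, for $0\le c<n^2$. Corresponding vertices are the two ends of a column.
- **Row pairs:** outer block $2c$ with inner block $2(c+n)$, for $0\le c<n^2-n$. Corresponding vertices are the two ends of a row.

The vertices of paired blocks are *ports*. All other boundary vertices are pinned. Each port is a slider with an affine parameter $y$.

- In a column pair, the port is at $(1-y)v^\circ$. Thus $s=0$ and $t=-\log(1-y)$.
- In a row pair, the rail has slope $\sigma^\circ+\frac12$ and $x=x^\circ(1+2\delta y)$. Thus $s=y/(1+2\delta y)$ and $t=-\log(1+2\delta y)$.

These rails enter outer corners. On the outer wall that corner is reflex. At $(0,j)$ it lies between the segments to $(0,j-1)$ and $(0,j+1)$. Both head towards the vertical axis, with slopes below $\sigma^\circ$ and above $\sigma^\circ+\frac12$ respectively.

Let $y$ now denote the vector of all port parameters, and let $z$ list the coordinates $(s,t)$ of the interior vertices. Ignore $L(1,0)$, whose three vertices are pinned. By (S),
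$$\sum_Lg_L=\ell(y)-H(y,z)+O(|(y,z)|^3)\tag{3}$$
for a rational linear form $\ell$ and a rational quadratic form $H$.

Let $\mathcal T$ be the common kernel of the differentials $Dg_L$ at home. For a paired block $\beta$, let $V_\beta$ be the space of port vectors that are supported on $\beta$ and have sum zero. The coefficients of $\ell$ are constant on each block, so $V_\beta\subseteq\ker\ell$.

**Lemma 6.** *For small $\delta$:*

1. *The image of $z\mapsto(Dg_L(0,z))_L$ consists of all vectors with sum zero. No coefficient of $\ell$ vanishes.*
2. *$H$ is positive definite on $\mathcal T\cap\{y=0\}$. Hence*
$$Q(y)=\min\{H(y,z):(y,z)\in\mathcal T\}$$
*is a rational quadratic form on $\ker\ell$, computable by linear algebra.*
3. *If $\beta,\beta'$ are paired, the bilinear form of $Q$ is nonsingular on $V_\beta\times V_{\beta'}$.*

*Proof.* First set $\delta=0$ in (2) and in the port formulas. Then
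$$Dg_L=t_C-t_A+s_B-s_A,\qquad H=\tfrac12\sum_Ld_L^2+(\text{a diagonal form in }y).$$
The coefficients of $\ell$ are $\pm1$.

At an interior vertex, the three incident levers have gradients $(-1,-1)$, $(1,0)$ and $(0,1)$. So a linear dependence among the forms $Dg_L(0,\cdot)$ gives equal weights to $L(k,j)$, $L(k+1,j-1)$ and $L(k+1,j)$ whenever $(k,j)$ is interior. These equalities connect all levers other than $L(1,0)$. This proves part 1.

On $\mathcal T$ we have $d_L=s_B-s_A=t_A-t_C$. If $y=0$ and $d=0$, then $z=0$. This proves part 2.

For part 3, identify $V_\beta$ with $V_{\beta'}$ through the pairing, and take port values $v$ on $\beta$ and $v'$ on $\beta'$. The arrays $d$ arising from $\mathcal T$ are those that vanish on column 0 and have prescribed row and column sums. These sums are the entries of $\pm(v-v')$, and zeros. Thus $\min\frac12\sum d_L^2=q(v-v')$ for a positive definite form $q$. The diagonal part of $H$ contributes no cross term. Hence $Q(v,v')=-q(v,v')$, which is nonsingular.

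Now let $\delta>0$. By (S), the image in part 1 is still contained in the sum-zero space. Use a maximal minor that is nonzero at $\delta=0$ to parametrize $\mathcal T$. Then $Q$ is a Schur complement. All three assertions follow from strict sign conditions on determinants. These are rational functions of $\delta$ of polynomial degree and coefficient size, and they are regular and nonzero at $0$. By Cauchy's bound they keep their signs for $\delta\le2^{-\mathrm{poly}}$. ∎

Fix such a $\delta$ of polynomial bit size.

**Lemma 7.**

1. *Suppose a sequence of solutions has port vectors $\varepsilon_iv_i+\varepsilon_i^2w_i$, where $0<\varepsilon_i\to0$, $v_i\in\ker\ell$, $v_i\to v$ and $w_i\to w$. Then $\ell(w)\ge Q(v)$.*
2. *Suppose $v\in\ker\ell$, $\ell(w)=Q(v)$ and $\ell(e)>0$. For all sufficiently small $\eta>0$ there is a solution with port vector $\eta^2v+\eta^4w+\eta^5e$ and all displacements $O(\eta^2)$.*

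*Proof.* (1) By Lemma 5 and compactness, the solutions converge to the home placement. Let $(y_i,z_i)$ be their coordinates and put $r_i=\max(\varepsilon_i,|z_i|)$. By (3), $0\le g_L\le\sum_{L'} g_{L'}=O(r_i^2)$ for every $L$. So a subsequence of $(y_i,z_i)/r_i$ converges to a point $(\lambda v,z)\in\mathcal T$, where $\lambda=\lim\varepsilon_i/r_i$.

Dividing (3) by $r_i^2$ gives $H(\lambda v,z)\le\lambda^2\ell(w)$. If $\lambda=0$, then $|z|=1$, contradicting Lemma 6(2). Hence $\ell(w)\ge H(v,z/\lambda)\ge Q(v)$.

(2) Take $z=\eta^2z_1+\eta^4z_2+\eta^5z_3$, where $z_1$ attains the minimum defining $Q(v)$. The coefficient of $\eta^2$ in each $g_L$ is zero. The coefficients of $\eta^4$ sum to $\ell(w)-Q(v)=0$, so by Lemma 6(1) we can choose $z_2$ to make them all zero. The coefficients of $\eta^5$ sum to $\ell(e)>0$, so we can choose $z_3$ to make them all positive. Marked faces keep their orientations near home. ∎

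## 4. Programming the spiral

The form $Q$ also couples blocks that are not paired. We remove this coupling exactly.

**Lemma 8.** *Suppose there are at most $p$ pairs and $b=12p+1$. In polynomial time one can find integer vectors $v_\beta\in V_\beta$ such that, for $\beta\ne\beta'$, we have $Q(v_\beta,v_{\beta'})<0$ if the blocks are paired and $Q(v_\beta,v_{\beta'})=0$ otherwise.*

*Proof.* Identify the integer points of each $V_\beta$ with $\mathbb Z^N$, where $N=12p$. Scale $Q$ to have integer entries of absolute value at most $2^\tau$. Put $\lambda=18p+\tau+\log_2N$. We treat the pairs in turn and keep all chosen vectors of norm at most $2^\lambda$.

In either block of the current pair, consider the lattice of integer vectors that are $Q$-orthogonal to all vectors chosen for earlier pairs. It is the kernel of an integer matrix with at most $2p$ rows, each of norm at most $N2^{\tau+\lambda}$. So it has rank at least $10p$ and determinant at most $(N2^{\tau+\lambda})^{2p}$.

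In polynomial time we can compute a basis of this lattice [10] and reduce it [11], so that the product of the basis norms is at most $2^{N^2/4}$ times the determinant. Every norm is at least 1, and at least $4p$ basis vectors are as long as the $(6p+1)$-st shortest. The $6p+1$ shortest therefore have binary logarithm of norm at most
$$\frac{36p^2+2p(\log_2N+\tau+\lambda)}{4p}=\lambda .$$
These short vectors span subspaces of dimension greater than $N/2$ in both blocks. By Lemma 6(3), the two subspaces are not $Q$-orthogonal. Choose one short vector from each block with nonzero product, and change a sign if necessary. ∎

Take an ETR-INV instance $\Phi$. By padding, assume it has $n\ge2$ variables $X_0,\dots,X_{n-1}$ and $n$ equations, numbered from 0. Build the spiral with $p=2n^2$ and $b=12p+1$.

For paired $\beta,\beta'$, put $\gamma_\beta=\gamma_{\beta'}=-Q(v_\beta,v_{\beta'})>0$. Choose a vector $w_\beta$ supported on one port of $\beta$ with $\ell(w_\beta)=Q(v_\beta)-\gamma_\beta$. Then, for all real numbers $Y_\beta$,
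$$\ell\Bigl(\sum_\beta Y_\beta^2w_\beta\Bigr)-Q\Bigl(\sum_\beta Y_\beta v_\beta\Bigr)=-\sum_{\text{pairs}}\gamma_\beta(Y_\beta-Y_{\beta'})^2.\tag{4}$$
Also fix a signed coordinate vector $e$ with $\ell(e)>0$.

We define a system $\Sigma_0$. Its variables are the port parameters $y$, two variables $\eta,\varepsilon$, and variables $x_c,x_c'$ for $0\le c<n^2$. For a block $\beta$ numbered $2c$ or $2c+1$, let $x_\beta$ mean $x_c$ on the outer wall and $x'_c$ on the inner wall. The constraints are:

- $\varepsilon=\eta^2$, and $\varepsilon/2\le x_c,x_c'\le2\varepsilon$ for all $c$.
- $y=\sum_\beta(x_\beta v_\beta+x_\beta^2w_\beta)+\eta^5e$, written as one equation per port.
- For each $r$, equation $r$ of $\Phi$ with $X_i$ replaced by $x_{rn+i}$, homogenized to the form $x=\varepsilon$, $x+\tilde x=\hat x$ or $x\tilde x=\varepsilon^2$.

A *joint solution* consists of a solution of the spiral and a solution of $\Sigma_0$ with the same port parameters.

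**Lemma 9.** *One can compute a polynomially bounded integer $R$ such that, for every $0<\eta\le2^{-2^R}$:*

1. *If $\Phi$ is unsatisfiable, there is no joint solution with this $\eta$.*
2. *If $\Phi$ is satisfiable, there is one in which all variables and displacements have absolute value at most $\eta$.*

*Proof.* By Fact B it suffices to prove both statements for sufficiently small $\eta$.

Suppose joint solutions exist for a sequence of positive $\eta\to0$. Pass to a subsequence with $x_c/\varepsilon\to Y_c$ and $x'_c/\varepsilon\to Y'_c$, all limits being in $[1/2,2]$. By Lemma 7(1) and (4), paired blocks have equal limits. Thus $Y_c=Y'_c$ and $Y_c=Y'_{c+n}$, so $Y_c$ depends only on $c\bmod n$. Hence $Y_0,\dots,Y_{n-1}$ satisfy $\Phi$.

Conversely, given a solution of $\Phi$, set $x_c=x'_c=\eta^2X_{c\bmod n}$ and apply (4) and Lemma 7(2). ∎

Obtain $\Sigma$ from $\Sigma_0$ by adding $\eta_{i+1}=\eta_i^2$ for $0\le i<R$, where $\eta_R=\eta$. List its constraints as follows. Start with the squarings and $\varepsilon=\eta^2$. Then go along the outer wall and back along the inner wall, listing the range constraints and port equations. Insert equation $r$ once the constraints for $x_{rn},\dots,x_{rn+n-1}$ have been listed.

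This list has three properties:

- Each constraint has bounded degree, boundedly many variables, and no constant term.
- Each port occurs in one constraint, and the ports occur in their order around the outer face.
- At any point of the list, only $O(1)$ variables occur both before and after that point.

## 5. Computing along the boundary

We now implement $\Sigma$ with all supports in the outer face.

A *coordinate* of a slider is a nonconstant fractional linear function on its rail that has rational coefficients and vanishes at home. We shorten rails freely. A gadget *enforces* a relation between coordinates if both of the following hold.

- Every solution satisfies the relation.
- For a computable $K\le2^{\mathrm{poly}}$, all satisfying values of size at most $\alpha\le1/K$ extend to a solution of the gadget with displacements at most $K\alpha$.

**Lemma 10 (wires).** *Let $u,v$ be sliders with coordinates $\xi_u,\xi_v$. Let $\gamma$ be a polygonal route from $u$ to $v$ through a face, with end segments not parallel to the respective rails. Choose a side of $\gamma$. Then $\xi_u\le\xi_v$ can be enforced by $O(1)$ levers per segment, arbitrarily close to $\gamma$, with all new supports on the chosen side.*

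*Proof.* Put a slider at each bend, with its rail pointing to the chosen side and parallel to neither segment. It then suffices to treat one segment.

Choose affine coordinates with $u^\circ=(0,0)$, $v^\circ=(6,0)$, the chosen side above, and a very short vertical unit. Place sliders $w_i$ at $(i,i(6-i))$, with $w_0=u$ and $w_6=v$. Each edge $e_i=w_{i-1}w_i$ receives a pinned vertex $q_i$ in one of two ways.

- *Central type:* $q_i$ is the midpoint of the bar $e_i$ and is assigned the upper side.
- *Overhanging type:* the bar continues beyond one end $w$, by a quarter of its length, to $q_i$. The fulcrum $w$ is assigned the lower side.

The edges $e_2,e_3,e_5$ are central, and $e_4$ overhangs at $w_4$. The edge $e_1$ is central or overhangs at $w_1$. The edge $e_6$ is central or overhangs at $w_5$. All pins lie on the upper side.

Let $h_i(p)$ be the height of a point $p$ above the home line of $e_i$, and put
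$$f_i(p)=\mp\frac{h_i(p)}{x(p)-x(q_i)},$$
with the minus sign for the central type. For short rails, lever $i$ says exactly that $f_i(w_{i-1})\le f_i(w_i)$.

Switching the type of $e_1$ reverses the sign of $f_1$ near $u$, and likewise for $e_6$ near $v$. Choose these types so that $f_1$ increases with $\xi_u$ and $f_6$ increases with $\xi_v$.

The function $f_i$ parametrizes the lines through $q_i$. A rail through $w_i$ gives a perspectivity from these lines to the lines through $q_{i+1}$. It sends $f_i=0$ to $f_{i+1}=0$ and fixes the line $q_iq_{i+1}$. Hence, on that rail,
$$\frac1{f_{i+1}}-\frac1{f_{i+1}(q_i)}=r_i\Bigl(\frac1{f_i}-\frac1{f_i(q_{i+1})}\Bigr),\tag{5}$$
where $r_i$ is the value of $df_i/df_{i+1}$ at home. Every rational $r_i>0$ is attained by some rail.

That rail enters the upper corner of $w_i$. If $w_i$ is not a fulcrum, this corner is reflex. If it is a fulcrum, then $r_i>0$ means that the slope of the rail lies between those of $e_i$ and $e_{i+1}$. So the rail enters the corner under the overhang.

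Set $r_1=r_5=1$. Direct calculation gives
$$\frac1{f_3(q_2)}-\frac1{f_3(q_4)}=-\frac{17}{10},\qquad \frac1{f_4(q_3)}-\frac1{f_4(q_5)}=2.$$
Composing (5) for $i=2,3,4$ therefore gives, up to fixed translations before and after, the map
$$X\mapsto r_2r_3r_4X+r_4\bigl(2-\tfrac{17}{10}r_3\bigr).$$
Every increasing rational affine map has this form with $r_2,r_3,r_4>0$.

Now $1/\xi_u$ and $1/\xi_v$ are increasing affine functions of $1/f_1$ and $1/f_6$ respectively. So we can choose the rails, and fractional linear functions $\xi_i$ of $f_i$ that vanish and are increasing at 0, such that:

- $\xi_1=\xi_u$ on the rail of $u$;
- $\xi_i=\xi_{i+1}$ on the rail of $w_i$;
- $\xi_6=\xi_v$ on the rail of $v$.

For short rails, the six levers form a chain of inequalities from $\xi_u$ to $\xi_v$. Conversely, if $\xi_u\le\xi_v$ are small, give every intermediate slider the value $\xi_u$. ∎

**Proposition 11.** *From $\Phi$ one can compute in polynomial time a frame $F$ with no rails and with all pins in the outer face, a vertex $v_*$ with an outer corner, a nonconstant affine function $\zeta$ vanishing at $v_*^\circ$, and a number $K$, such that:*

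1. *If $\Phi$ is unsatisfiable, every solution has $\zeta(v_*)\le0$.*
2. *If $\Phi$ is satisfiable and $0<\alpha\le1/K$, some solution has $\zeta(v_*)=\alpha$ and all displacements at most $K\alpha$.*

*Proof.* **Step 1: basic constraints.** Let $\kappa\in\{0,1\}$. Consider a lever whose ends are sliders at $(-1,x)$ and $(1,z)$, and whose fulcrum is a slider at $(\kappa y,y)$. According to the assigned side, it enforces
$$2y-x-z-\kappa y(z-x)\ \ge0\quad\text{or}\quad\le0.\tag{6}$$
Wires enforce inequalities $\lambda x\le\lambda'x'$ for nonzero rationals $\lambda,\lambda'$.

Pairs of opposite inequalities now give copying, scaling and addition. They also give multiplication: if $z-x=u$ and (6) holds with equality for $\kappa=1$, then $2y-x-z=yu$. So each constraint of $\Sigma$ can be replaced by $O(1)$ wires and levers (6). The auxiliary values are polynomials without constant term in the original ones.

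**Step 2: layout.** Take a thin band along the outer boundary of the spiral. Divide it into consecutive cells, one for each constraint of $\Sigma$, so that each port is next to the cell of its equation. In each cell put the gadgets for that constraint and a copy of each of the $O(1)$ variables currently in use. Join consecutive copies by pairs of opposite wires. For now, draw only the routes of the wires. There are $O(1)$ routes and crossings per cell.

Put a copy $v_*$ of $\eta_0$ on the outer rim of the band. Let $\zeta$ be an affine function giving its coordinate, and make $|\zeta|\le1/2$ on its rail.

At a crossing, cut the two wires and insert sliders $x,y,x',y'$ in cyclic order, so that the missing pieces are $x'\le x$ and $y'\le y$. Add a central slider $z$ and the constraints
$$2z\le x+y,\qquad x'+y\le2z,\qquad x+y'\le2z .$$
They imply both missing inequalities. Conversely, given those inequalities, $z=(x+y)/2$ satisfies them. Each constraint is one lever (6), joined by pairs of wires to $z$ and to two cyclically adjacent sliders. This needs no crossings.

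We now have a connected plane picture. Call its faces outside the spiral *regions*. Each region can be reached from the outer one by crossing $O(1)$ routes and no bars. Choose a breadth-first tree of regions for this adjacency. It has depth $O(1)$. Each bounded region has a *gate*, the route chosen to separate it from its parent.

Build all wires other than gates. Divide each gate into three wires by two new sliders whose rails point into the parent region, and build the first and third.

**Step 3: moving supports outwards.** Process the bounded regions in order of decreasing depth. When a region is processed, its whole boundary is built except for the middle wire of its gate. Replace all rails in the region by pins, using Lemma 3. We will reroute the middle wire so that it does the work of these pins.

For each pin in the region, at a vertex $v$, choose affine coordinates with $v^\circ=0$ so that the following *fan* fits in a small part of its corner. For $k=-1,0,1$, add a bar from $v$ to $u_k=(2k,2)$ with fulcrum $m_k=(k,1)$. Assign $m_{-1}$ and $m_1$ the west side, and $m_0$ the east side.

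Reroute the middle wire to follow the rest of the boundary of the region closely. Reflect each fan if necessary so that the route arrives from the west. At the fan, the route visits
$$m_{-1},\ u_{-1},\ u_0,\ m_0,\ m_1,\ u_1$$
in this order. Between $m_k$ and $u_k$ it runs along the assigned side of their bar. It crosses nothing, and each of these six vertices has a corner on the parent's side of the route. Make them sliders with rails in those corners. Build all pieces of the route as wires, with supports on the parent's side.

Give both $m_k$ and $u_k$ the coordinate $\pm(x/y-k)$. Choose the sign so that the wire between them says that $m_k$ is weakly on the *unassigned* side of the line $v^\circ u_k$. The lever says that $m_k$ is weakly on the *assigned* side of $vu_k$. Subtracting the two determinants gives
$$n_k\cdot(v-v^\circ)\ge0,$$
where $n_k$ is a normal of the current segment $m_ku_k$. At home these normals are $(1,1)$, $(-1,0)$ and $(1,-1)$. They positively span the plane, and still do so everywhere on short rails. Hence $v=v^\circ$ in every solution, and we delete the pin at $v$.

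The chain of wires still implies the original inequality of the gate. Conversely, if that inequality holds, give all new sliders the value at its lower end. Then $v^\circ,m_k,u_k$ are collinear, and all new constraints hold.

The parent region absorbs most of the processed region, and the leftover faces contain no supports. Regions of equal depth can be processed simultaneously, so there are $O(1)$ rounds. At the end all supports lie in the outer face. Apply Lemma 3 once more to obtain $F$.

**Step 4: correctness.** Every solution of $F$ gives a joint solution with $\eta=\zeta(v_*)^{2^R}$ and $|\zeta(v_*)|\le1/2$. So part 1 follows from Lemma 9(1).

For part 2, take $K\ge2$ and apply Lemma 9(2) with $\eta=\alpha^{2^R}$. All variables of $\Sigma$, and all displacements in the spiral, are then at most $\alpha$. Each slider value chosen above is a polynomial of bounded degree, without constant term, in those variables. Each slider position is a fractional linear function of its value. All coefficients have polynomial bit size, which gives $K\le2^{\mathrm{poly}}$. ∎

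## 6. From frames to polygons

In a crossing-free drawing all orientation constraints are strict, so a free vertex cannot be pinned exactly. We pin it up to a doubly exponentially small error instead.

In this section some new vertices are *fixed*. They will be vertices of $P$. A placement is *strict* if the fixed vertices are in their prescribed positions and all lever and marked-face constraints hold strictly.

**Fences.** Let $v$ have an outer corner. Take a line through or very near $v^\circ$ whose direction enters that corner. Put two fixed vertices $r,q$ on the line, inside the corner. If the line passes through $v^\circ$, add the lever $(v,r,q)$. Otherwise add the marked triangle $vrq$.

This *fence* confines $v$ to an open half-plane bounded by the line. In the first case we may choose either side. In the second it is the side containing $v^\circ$. Fences in different directions can be attached to the same vertex. Three fences of the second kind confine $v$ to an arbitrarily small triangle around $v^\circ$.

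**Lemma 12 (vises).** *For every $N$, one can attach in an outer corner of $v$ a gadget of size $O(N)$, whose fixed vertices all belong to fences in the outer face, such that:*

1. *Every strict placement has $|v-v^\circ|\le2^{-2^N}$.*
2. *The gadget has strict placements with $v=v^\circ$ that are arbitrarily close to home.*

*Proof.* A *stage* has homes
$$a=(0,0),\quad c=(-2,2),\quad m=(2,0),\quad b=(4,0),\quad p=(-1,1),\quad p'=(0,1).$$
Its levers are $(a,p,c)$ with $p$ below, $(c,p',m)$ with $p'$ above, and $(a,m,b)$ with $m$ above. Write $(a_1,a_2)$ for the displacement of $a$, and similarly for the other vertices. Up to positive factors, the lever determinants have linear parts
$$\begin{aligned}
\Lambda_1&=\tfrac12(a_1+a_2+c_1+c_2)-(p_1+p_2),\\
\Lambda_2&=p'_1+2p'_2-\tfrac12(c_1+2c_2+m_1+2m_2),\\
\Lambda_3&=m_2-\tfrac12(a_2+b_2).
\end{aligned}$$
Add fences requiring $a_1+a_2>0$ and $\phi_1,\dots,\phi_7>0$, where
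$$(\phi_1,\dots,\phi_7)=(-a_1,\ -c_1,\ m_1-2m_2,\ p_1,\ p_1+2p_2,\ -p'_1-p'_2,\ -p'_1-3p'_2).$$
Each fence line enters an outer corner; at $a$ we use the lower corner. Add further fences bounding all displacements by a small absolute constant. We have the identity
$$b_2+2\Lambda_1+\Lambda_2+2\Lambda_3+\phi_1+\tfrac12(\phi_2+\phi_3)+\phi_4+\phi_5+\tfrac12(\phi_6+\phi_7)=0.\tag{7}$$

Consider a strict placement. Put $t=a_2>0$, and let $D$ be the largest displacement. Let $S>0$ be the weighted sum following $b_2$ in (7), with the actual lever determinants in place of the $\Lambda_i$. Then $b_2+S=O(D^2)$.

The forms $\Lambda_i$ and $\phi_i$, together with $t,b_1,b_2$, determine all displacements linearly. Writing $|b|$ for the length of the displacement of $b$, we get $D=O(t+|b|+S+D^2)$. Since $D$ is small, $D=O(t+|b|+S)$. Thus $b_2+S=O(t^2+|b|^2+S^2)$. Since $S$ is small and positive,
$$b_2\le C_0(t^2+|b|^2)\tag{8}$$
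for an absolute constant $C_0$.

Form a *chain* of $N$ stages by translations through $(4,0)$, identifying each $b$ with the next $a$. At such a vertex the fences give $|b|\le2b_2$. So the successive values of $t$ satisfy $0<t_{i+1}\le Ct_i^2$ for an absolute constant $C\ge1$.

Apart from its short fences, a chain lies in a fixed sector at its last vertex. Map three chains linearly into disjoint subsectors of a quadrant, with common last vertex $v$. Mirror the middle one, so that the three linear forms $b_2$ positively span the dual plane. By (8),
$$|v-v^\circ|=O(\max t_N^2+|v-v^\circ|^2),$$
with the maximum taken over the three chains. Hence $|v-v^\circ|\le C\max t_N^2$, after enlarging $C$. Choose the displacement bound so that $Ct_1\le1/2$. Then $Ct_i\le2^{-2^{i-1}}$. Contracting the quadrant affinely into the given corner proves part 1.

For part 2, the positions
$$a=(0,t),\quad c=(-2,2-t),\quad m=\frac{(4,t)}{2-t},\quad b=(4,t^2),$$
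with $p,p'$ at home, make all three levers collinear and all $\phi_i$ zero. Take $t_1>0$ small and $t_{i+1}=t_i^2/2$. Lower $b$ in stage $i$ to height $t_{i+1}$, and to height 0 in the last stage. The third lever of each stage is now strict.

Next make three successively much smaller moves. Move $m$ down along its fence line, which makes the second lever strict. Move $c$ up, which makes the first lever strict. Finally move $a,c,m,p,p'$ into their open half-planes. ∎

**Lemma 13.** *Let a solution of a frame be given in which the vertices are distinct, the marked faces are nondegenerate, and the fulcrum of each collinear lever lies between its ends. If the supports are dropped, there are strict placements arbitrarily close to it.*

*Proof.* For each collinear lever write $m=(1-\lambda)a+\lambda b$ with $0<\lambda<1$. Let $n_m$ be a normal pointing to the assigned side. We seek velocities with
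$$\dot m-(1-\lambda)\dot a-\lambda\dot b=n_m$$
for these fulcrums, and velocity zero at all other vertices. Each vertex is the fulcrum of at most one lever, so this linear system is square.

The homogeneous system has only the zero solution. Otherwise, up to sign, some velocity component has a positive maximum. Among the vertices attaining it, take an extreme point of their convex hull. It is the fulcrum of a collinear lever, and both ends of that lever also attain the maximum. This is a contradiction.

So the velocities exist. Moving along them for a short time makes every lever strict. ∎

### Proof of Theorem 1

Take $F,v_*,\zeta,K$ from Proposition 11. The parameter $N$ is chosen below.

**The polygon.** Attach to $v_*$ a fence requiring $\zeta(v_*)>0$. Replace every pin of $F$ by a vise with parameter $N$.

We may assume that all fence lines are distinct. For fences of the second kind, the offset can be varied. Within one chain, the lines of the first kind are distinct and miss its last vertex. So it suffices to scale each chain about that vertex by a suitable factor in $[1/2,1]$. The constants in Lemma 12 remain absolute.

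Each fixed vertex can move in an interval of its fence line without changing the constraint. Choose these vertices one at a time, avoiding the other fence lines and all lines through two earlier fixed vertices. Each of these choices excludes polynomially many values, so it can be made from a grid of polynomial size.

Now trace a simple polygon $P^\circ$ closely around the outer boundary, touching the frame exactly at the fixed vertices. Choose its additional vertices so that no three vertices of $P^\circ$ are collinear. Add its edges as bars.

**The triangulation.** Every bounded face is a simply connected polygonal region. Cut it into nondegenerate triangles by diagonals between its corners. Recall that a fulcrum is not a corner on its unassigned side. Marked faces remain single triangles. For each lever $(a,m,b)$, insert the abstract triangle $amb$ along the assigned side of its bar.

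The result is a disc $T$ with boundary $P^\circ$. Its edges are bars, diagonals, and the two pieces $am$ and $mb$ of each lever. These are distinct segments at home, so $T$ is simplicial. At home all triangles are positively oriented except the lever triangles, which are flat. A lever triangle is positive exactly when its lever constraint holds strictly.

Compute $\rho\ge2^{-\mathrm{poly}}$, smaller than 1 and than a quarter of the least distance between vertices, such that moving vertices by at most $\rho$ preserves the orientation of every noncollinear triple. Choose $\alpha\ge2^{-\mathrm{poly}}$ so small that $K\alpha\le\rho/2$ and that a rational translation of length at most $\rho$ takes the line $\zeta=0$ to the line $\zeta=\alpha/2$.

Apply this translation to the two fixed vertices of the fence at $v_*$. The resulting polygon $P$ is simple and has no three collinear vertices. That fence now requires $\zeta(v_*)>\alpha/2$. We output $(T,P)$.

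**If $\Phi$ is satisfiable,** take the solution of Proposition 11(2). Place each vise as in Lemma 12(2), within $\rho$ of home. Its constraints are strict, so they remain true when its vertex $v$ moves slightly. Lemma 13 now makes all levers of $F$ strict as well. Every vertex is within $\rho$ of home, so all triangles of $T$ are positive. By Fact C this is a drawing in $P$.

**If $\Phi$ is unsatisfiable,** consider the constraints of $F$ with each pin relaxed to distance at most $u$, together with $\zeta(v_*)\ge\alpha/2$. They have no solution for $u=0$. By compactness they have none for sufficiently small $u>0$. By Fact B they have none for $u\le2^{-\tau2^{ck}}$.

Here $k=2|V(F)|$ does not depend on $N$, and $\tau$ is polynomial in $N$ and the size of $\Phi$. We can therefore fix a polynomially bounded $N$ with $2^N\ge\tau2^{ck}$.

A drawing of $T$ in $P$ lies in $\mathcal B$ and, by Fact C, satisfies all lever and marked-face constraints strictly. By Lemma 12(1) it would solve the relaxed system with $u=2^{-2^N}$. So no drawing exists.

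This is a polynomial-time reduction from ETR-INV, and Theorem 1 follows. ∎

### Proof of Corollary 2

PDE and Graph in Polygon are in ∃ℝ [12, 17].

(1) Enclose $P$ in a large triangle and triangulate the region between them. Let $H$ be this drawn graph, which is biconnected. If an interior edge of $T$ is also an edge of $H$, then $T$ has no drawing in $P$, and we output a fixed negative instance. Otherwise $G=H\cup T$ is maximal planar, so its embedding is unique. The extensions of the drawing of $H$ are then exactly the drawings of $T$ in $P$.

(2) Use the graph of $T$, including its boundary edges, with the boundary vertices fixed. Its planar drawings in the closed polygon are exactly the drawings of Theorem 1.

(3) Fix a satisfiable $\Phi$ and let $N$ grow. In every drawing, the vertex $a$ in the last stage of a chain is at nonzero distance $O(2^{-2^{N-1}})$ from its home. That home has polynomial bit size. So a rational position for this vertex needs $2^{\Omega(N)}$ bits. ∎
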